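\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Tri}{\mathit{Tri}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}

\title{Singular conformally invariant trilinear forms:\\
a short proof of the multiplicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq 4$, and let $\Tri(\bl)$, $\bl\in\C^3$, denote the space of
continuous invariant trilinear forms on three scalar principal series
representations of $SO_0(1,n)$. J.-L.~Clerc showed that its dimension is
$1$, $2$ or $3$, according to the position of $\bl$ relative to an explicit
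union of lines. A short self-contained proof of this theorem is given,
with a basis of $\Tri(\bl)$ for every $\bl$. It rests on three recurrence
relations satisfied by the values of an invariant form on rotation
invariant monomials.
\end{abstract}

\section*{Introduction}

Let $S$ be the unit sphere of $\R^n$, $n\geq4$, and put
$\rho=\frac{n-1}{2}$ and $\N=\{0,1,2,\dots\}$. The group $G=SO_0(1,n)$ acts
conformally on $S$, with conformal factor $\kappa(g,x)$. Its scalar
principal series is given on $\mathcal C^\infty(S)$ by
\[
\pi_\lambda(g)f(x)=\kappa(g^{-1},x)^{\rho+\lambda}f(g^{-1}x),
\qquad \lambda\in\C .
\]
For $\bl=(\lambda_1,\lambda_2,\lambda_3)$, we write $\Tri(\bl)$ for the space
of continuous trilinear forms on $\mathcal C^\infty(S)$ invariant under
$\pi_{\lambda_1}\otimes\pi_{\lambda_2}\otimes\pi_{\lambda_3}$. By the kernel
theorem, its elements are distributions on $S\times S\times S$.

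Clerc and \O rsted \cite{co} constructed a meromorphic family of such forms
and proved generic uniqueness. Its residues were studied in \cite{bc}. In
\cite{c1}, Clerc found that the normalized family
$\widetilde{\mathcal K}^{\bl}$ vanishes exactly on the union $Z$ of the lines
\begin{equation}\label{lines}
\lambda_i=-\rho-l,\quad \lambda_{i+1}\pm\lambda_{i+2}=m
\qquad\big(l\in\N,\ \ |m|\leq l,\ \ m\equiv l \bmod 2\big),
\end{equation}
indices being taken modulo $3$. We use \eqref{lines} as the definition of
$Z$, and denote by $Z_d$ the set of points lying on exactly $d$ of these
lines. Then $Z=Z_1\cup Z_2\cup Z_3$. The purpose of this article is to give a
new proof of the following result.

\begin{theorem*}[Clerc]\label{main}
Let $\bl\in\C^3$. Then
\[
\dim\Tri(\bl)=
\begin{cases}
1&\text{for }\bl\notin Z,\\
2&\text{for }\bl\in Z_1\cup Z_2,\\
3&\text{for }\bl\in Z_3 .
\end{cases}
\]
\end{theorem*}

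The first line is the main theorem of \cite{c1}, and the other two are the
main theorem of \cite{c2}. The proof in \cite{c2}, which is the only one
known to us, follows an invariant distribution through the five orbits of
$G$ in $S\times S\times S$. It uses three further holomorphic families, the
non-extension theorems of \cite{c1}, and a study of the system of Ovsienko
and Redou \cite{or} for covariant bi-differential operators. Nine cases are
treated separately, depending on the poles through $\bl$ and on the parity
of $n$. None of this is needed below.

The idea is as follows. An invariant form is determined by its
\emph{$K$-coefficients}, that is, its values on the monomials in the three
squared distances. In \cite{c1,c2} these are computed for known forms, in
order to test non-vanishing and independence. We observe that the
$K$-coefficients of \emph{every} invariant form satisfy three simple linear
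recurrences on $\N^3$. Unless all three $\rho+\lambda_i$ belong to $-\N$, a
solution is determined by its values on one axis. There it obeys a relation
$A(m)c_{m+1}=B(m)c_m$, with $A$ and $B$ of degree two. Comparing the roots of
$A$ and $B$ gives the bound $2$, and makes the lines \eqref{lines} appear.
The remaining parameters are reduced by translation either to this case or
to the single point $\bl=(-\rho,-\rho,-\rho)$, where the bound is $3$. The
matching lower bounds come from Taylor coefficients of one holomorphic family.

Several ingredients are due to others. The $K$-coefficients, formula
\eqref{coef} and Lemmas \ref{determined} and \ref{vanish} are in \cite{c1}.
We reprove them. The inequality $\dim\Tri(\bl)\geq2$ on $Z$ is an observation
of T.~Oshima, recorded in \cite{c1}, and the use of derivatives of
$\widetilde{\mathcal K}^{\bl}$ to produce bases is the guiding idea of
\cite{c2}. The closest precedent for the method is the work of Frahm and
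\O rsted \cite{fo}. They reproved results of Kobayashi and Speh \cite{ks} for
the pair $(O(1,n),O(1,n-1))$ by solving scalar recurrences indexed by
$K$-types and renormalizing along lines. Earlier, Loke \cite{lo} had studied
trilinear forms for $\mathfrak{gl}_2$ at the level of $K$-finite vectors.
What is new here is the system of Section 2 and its discussion in Section 4.

Besides standard distribution theory, the proof uses only the first
fundamental theorem of invariant theory for $O(n)$. It also shows that
invariant trilinear forms on $K$-finite vectors are automatically continuous.
We do not recover the expressions of the singular forms through covariant
differential operators, for which the reader is referred to \cite{bc,c2}.

\bigskip
\centerline{\bf Summary}
\medskip

{\bf 1. Description of $Z$}

{\bf 2. The system satisfied by the $K$-coefficients}

{\bf 3. The holomorphic family $\Phi_s$}

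{\bf 4. Discussion of the system}

\hskip 1cm 4.1 The general case

\hskip 1cm 4.2 The special case

{\bf 5. The multiplicity 2 theorem for $s\in Z_1\cup Z_2$}

\hskip 1cm 5.1 Points on a line of type II

\hskip 1cm 5.2 The remaining points

{\bf 6. The multiplicity 3 theorem for $s\in Z_3$}

{\bf 7. The multiplicity 1 theorem for $s\notin Z$}

{\bf Appendix. Meromorphic continuation of $\mathcal K_s$}

\section{Description of $Z$}

Throughout, $\{i,j,k\}=\{1,2,3\}$, and $e_1,e_2,e_3$ is the standard basis of
$\C^3$. For $t\in\C^3$ put
\[
\nu_i(t)=t_j+t_k,\qquad \sigma(t)=t_1+t_2+t_3-\rho .
\]
We replace $\bl$ by the parameter $s\in\C^3$ defined by
\[
s_i=\tfrac12(\rho-\lambda_i+\lambda_j+\lambda_k),\qquad
\text{that is,}\qquad \nu_i(s)=\rho+\lambda_i ,
\]
and write $\Tri(s)$, $s\in Z$, and so on. The geometric parameter of
\cite{c1,c2} is $\alpha_i=2(s_i-\rho)$.

For $i=1$, the lines \eqref{lines} with the signs $-$ and $+$ become
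respectively
\[
\Big\{s_2=-\tfrac{l+m}{2},\ \ s_3=-\tfrac{l-m}{2}\Big\},\qquad
\Big\{s_1=\rho+\tfrac{l+m}{2},\ \ \sigma(s)=-\tfrac{l-m}{2}\Big\},
\]
and the pair $(\frac{l+m}{2},\frac{l-m}{2})$ runs through $\N^2$. Thus, in
the terminology of \cite{c2}, a point $s$ lies on a line
\begin{align*}
&\text{of type I}_i &&\text{if and only if}\quad s_j\in-\N
\ \text{ and }\ s_k\in-\N,\\
&\text{of type II}_i &&\text{if and only if}\quad s_i\in\rho+\N
\ \text{ and }\ \sigma(s)\in-\N .
\end{align*}

\begin{lemma}\label{Z3}
$Z_3=(-\N)^3$, and any other point lies on at most two lines.
\end{lemma}

\begin{proof}
A point lies on at most one line of each of the six types. A point of
$(-\N)^3$ lies on three lines of type I and on none of type II. Let
$s\notin(-\N)^3$. Then $s$ lies on at most one line of type I. If it lies on
one of type I$_i$, the types II$_j$ and II$_k$ are excluded, as
$s_j,s_k\leq0$. Finally, $s$ cannot lie on three lines of type II, since
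$s_1,s_2,s_3\geq\rho$ implies $\sigma(s)>0$.
\end{proof}

\section{The system satisfied by the $K$-coefficients}

Let $K=SO(n)\subset G$. For $(x_1,x_2,x_3)\in S\times S\times S$ and
$a\in\N^3$ put
\[
u_i=\tfrac14|x_j-x_k|^2=\tfrac12\big(1-\langle x_j,x_k\rangle\big),\qquad
u^a=u_1^{a_1}u_2^{a_2}u_3^{a_3},\qquad |a|=a_1+a_2+a_3 .
\]
The \emph{$K$-coefficients} of a distribution $T$ are the numbers $T(u^a)$.

\begin{lemma}\label{determined}
A $K$-invariant distribution on $S\times S\times S$ is determined by its
$K$-coefficients.
\end{lemma}

\begin{proof}
Polynomials are dense in $\mathcal C^\infty(S\times S\times S)$, and a
$K$-invariant distribution takes the same value on a polynomial and on its
average over $K$. As $n\geq4$, any three vectors are fixed by a common
reflection, so this average is $O(n)$-invariant. By the first fundamental
theorem \cite{w} it is a polynomial in the inner products
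$\langle x_p,x_q\rangle$, hence a polynomial in $u_1,u_2,u_3$ on
$S\times S\times S$.
\end{proof}

Let $\Sol(s)$ be the space of functions $c:s+\N^3\to\C$ which satisfy, for
all $t\in s+\N^3$ and $i=1,2,3$,
\begin{equation}
\nu_j(t)\,c(t+e_k)+\nu_k(t)\,c(t+e_j)=\sigma(t)\,c(t).\tag{$E_i$}
\end{equation}
Since $\nu_j+\nu_k-\nu_i=2t_i$, the combination
$\nu_j(E_j)+\nu_k(E_k)-\nu_i(E_i)$ gives
\begin{equation}
\nu_j(t)\,\nu_k(t)\,c(t+e_i)=t_i\,\sigma(t)\,c(t).\tag{$F_i$}
\end{equation}
The coefficients depend only on $t$. Hence restriction maps $\Sol(s)$ to
$\Sol(s+e_i)$.

\begin{proposition}\label{inj}
For $T\in\Tri(s)$, the function $c(s+a)=T(u^a)$ belongs to $\Sol(s)$. In
particular, $\dim\Tri(s)\leq\dim\Sol(s)$.
\end{proposition}

\begin{proof}
For $y\in\R^n$, the vector field $X_y(x)=y-\langle y,x\rangle x$ on $S$
generates a one-parameter subgroup $g_\tau$ of $G$, and
$\kappa(g_\tau,x)=1-\tau\langle y,x\rangle+O(\tau^2)$. So $T$ vanishes on the
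range of the operator
\[
L_y=\sum_{i=1}^3\Big(X_y^{(i)}-\nu_i(s)\langle y,x_i\rangle\Big),
\]
where $X_y^{(i)}$ acts on the variable $x_i$. From
$X_y\langle z,x\rangle=\langle y,z\rangle-\langle y,x\rangle\langle z,x\rangle$
we get
$(X_y^{(j)}+X_y^{(k)})u_i=-(\langle y,x_j\rangle+\langle y,x_k\rangle)u_i$.
Therefore, with $t=s+a$,
\[
L_yu^a=-\sum_{i=1}^3\nu_i(t)\langle y,x_i\rangle\,u^a .
\]
Let $y$ run through an orthonormal basis of $\R^n$. Then
$\sum_yX_y\langle y,x\rangle=n-1=2\rho$, and the Leibniz rule yields
\begin{align*}
\sum_yL_y\big(\langle y,x_i\rangle u^a\big)
&=\big(2\rho-\nu_i(t)-\nu_j(t)\langle x_i,x_j\rangle
-\nu_k(t)\langle x_i,x_k\rangle\big)u^a\\
&=2\big(\nu_j(t)u_k+\nu_k(t)u_j-\sigma(t)\big)u^a .
\end{align*}
Applying $T$ gives $(E_i)$. The map $T\mapsto c$ is injective by Lemma
\ref{determined}.
\end{proof}

\section{The holomorphic family $\Phi_s$}

A family of distributions is called \emph{holomorphic} if its value on each
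test function is holomorphic. By the Banach--Steinhaus theorem, its Taylor
coefficients are then distributions. A family is \emph{meromorphic} if it is
locally the quotient of a holomorphic family by a scalar holomorphic
function. We write $(z)_m=z(z+1)\cdots(z+m-1)$.

\begin{proposition}
There is a family $\Phi_s\in\Tri(s)$, holomorphic on $\C^3$, such that
\begin{equation}\label{coef}
\Phi_s(u^a)=
\frac{(s_1)_{a_1}\,(s_2)_{a_2}\,(s_3)_{a_3}\,\big(\sigma(s)\big)_{|a|}}
{\Gamma\big(\nu_1(s+a)\big)\,\Gamma\big(\nu_2(s+a)\big)\,
\Gamma\big(\nu_3(s+a)\big)} .
\end{equation}
\end{proposition}

\begin{proof}
When all $\Re s_i>\rho$, let $\mathcal K_s$ be the distribution with the
continuous density $u_1^{s_1-\rho}u_2^{s_2-\rho}u_3^{s_3-\rho}$. It belongs
to $\Tri(s)$, by a change of variables using
$|gx-gx'|^2=\kappa(g,x)\kappa(g,x')|x-x'|^2$ and
$d(gx)=\kappa(g,x)^{2\rho}dx$. It extends meromorphically to $\C^3$ (see
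\cite{co} or the Appendix), and $\mathcal K_s(1)>0$ for real $s_i>\rho$. So
\[
\Phi_s=\frac{\mathcal K_s}
{\mathcal K_s(1)\,\Gamma(\nu_1(s))\,\Gamma(\nu_2(s))\,\Gamma(\nu_3(s))}
\]
is a meromorphic family. For real $s_i>\rho$, formula \eqref{coef} follows
from $(F_i)$ by induction on $|a|$. This formula and the invariance persist
by analytic continuation.

It remains to remove the singularities. Near a point $s^0$ write
$\Phi_s=H_s/D(s)$, with $H$ and $D$ holomorphic. Choose $v\in\C^3$ such that
$D(s^0+\zeta v)\not\equiv0$, and then a small $\varepsilon>0$ such that
$D(s^0+\zeta v)\neq0$ for $|\zeta|=\varepsilon$. For $s$ near $s^0$, let
$\Psi_s$ be the mean value of $\Phi_{s+\zeta v}$ over the circle
$|\zeta|=\varepsilon$. This is a holomorphic family of $K$-invariant
distributions. As the right side of \eqref{coef} is entire, it also gives the
$K$-coefficients of $\Psi_s$. By Lemma \ref{determined}, $\Psi_s=\Phi_s$
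wherever $D(s)\neq0$.
\end{proof}

\noindent
{\bf Remark.} The known value of $\mathcal K_s(1)$, a Bernstein--Reznikov
integral (see \cite{co,ckop}), shows that $\Phi_s$ equals
$\widetilde{\mathcal K}^{\bl}$ up to an entire factor without zeros. This
value is not needed in the proofs.

\begin{lemma}\label{leading}
Let $s,v\in\C^3$ and $N\in\N$. If $\Phi_{s+zv}=z^NT+O(z^{N+1})$ as $z\to0$,
then $T\in\Tri(s)$.
\end{lemma}

\begin{proof}
Let $z\to0$ in the invariance relation for $z^{-N}\Phi_{s+zv}$.
\end{proof}

Recall that for $q\in\N$ we have $(-q)_m=0$ when $m>q$, and
$1/\Gamma(-q+m)=0$ when $m\leq q$.

\begin{lemma}\label{vanish}
If $s\in Z$, then $\Phi_s=0$.
\end{lemma}

\begin{proof}
Suppose $s$ lies on a line of type I$_1$, with $s_2=-b_2$ and $s_3=-b_3$.
Every $a$ satisfies $a_2>b_2$, $a_3>b_3$ or $a_2+a_3\leq b_2+b_3$, and in
each case \eqref{coef} vanishes. Suppose $s$ lies on a line of type II$_1$,
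with $s_1=\rho+p$ and $\sigma(s)=-q$. Then $\nu_1(s)=-p-q$. Every $a$
satisfies $|a|>q$ or $a_2+a_3\leq p+q$, and again \eqref{coef} vanishes.
\end{proof}

\section{Discussion of the system}

Let $\mu(s)$ be equal to $1$ outside $Z$, to $2$ on $Z_1\cup Z_2$ and to $3$
on $Z_3$. This section contains the whole of the upper bound.

\begin{theorem}\label{upper}
For every $s\in\C^3$, $\dim\Sol(s)\leq\mu(s)$.
\end{theorem}

The proof depends on whether $s$ belongs to the set
\[
P=\{s\in\C^3:\ \nu_1(s),\nu_2(s),\nu_3(s)\in-\N\}.
\]

\subsection{The general case}

\begin{lemma}\label{general}
Let $s\notin P$. Then $\dim\Sol(s)\leq2$, and $\dim\Sol(s)\leq1$ unless
$s\in Z$.
\end{lemma}

\begin{proof}
We may assume $\nu_1(s)\notin-\N$, so that $\nu_1$ does not vanish on
$s+\N^3$. Then $(E_2)$ and $(E_3)$ express $c(t+e_3)$ and $c(t+e_2)$ in terms
of $c(t)$ and $c(t+e_1)$. By induction on $a_2+a_3$, all values $c(s+a)$ of a
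solution are determined by the sequence $c_m=c(s+me_1)$, $m\in\N$. By $(F_1)$,
\[
A(m)\,c_{m+1}=B(m)\,c_m,
\]
where
\[
A(m)=\big(m+\nu_2(s)\big)\big(m+\nu_3(s)\big),\qquad
B(m)=(m+s_1)\big(m+\sigma(s)\big).
\]

Cut $\N$ just after each root of $A$ lying in $\N$. This gives at most two
finite intervals, followed by an infinite one. On each interval the sequence
is determined by its first term. Suppose a finite interval, with last point
$p$, contains no root of $B$. Then $B(p)c_p=A(p)c_{p+1}=0$, so $c_p=0$, and
going backwards the sequence vanishes on that interval. Hence
\[
\dim\Sol(s)\leq1+r,
\]
where $r$ is the number of finite intervals containing a root of $B$.

If $r=2$, the roots $p_1,p_2$ of $A$ and $q_1,q_2$ of $B$ satisfy
$q_1\leq p_1<q_2\leq p_2$. This is impossible, because
\[
q_1+q_2=-s_1-\sigma(s)=\rho-\nu_2(s)-\nu_3(s)=\rho+p_1+p_2 .
\]
If $r=1$, there are a root $p$ of $A$ and a root $q$ of $B$ in $\N$ with
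$q\leq p$. Exchanging the indices $2$ and $3$ if necessary, assume
$p=-\nu_2(s)=-s_1-s_3$. If $q=-s_1$, then $s_3=q-p\in-\N$, and $s$ lies on a
line of type I$_2$. If $q=-\sigma(s)$, then
$s_2-\rho=\sigma(s)-\nu_2(s)=p-q\in\N$, and $s$ lies on a line of type
II$_2$. So $r=0$ for $s\notin Z$.
\end{proof}

\subsection{The special case}

A point $s\in P$ has real coordinates, whose sum is $\leq0$. Thus
$\sigma(s)<0$, and if $s\neq0$ some coordinate of $s$ is negative.

\begin{lemma}\label{shift}
Let $s\in P$ and suppose $s_i<0$. Then
\smallskip

$i)$ the restriction map $\Sol(s)\to\Sol(s+e_i)$ is injective;
\smallskip

$ii)$ $\mu(s+e_i)\leq\mu(s)$.
\end{lemma}

\begin{proof}
Take $i=1$. For $i)$, let $c\in\Sol(s)$ vanish on $s+e_1+\N^3$. For every
$t\in s+\N^3$ with $t_1=s_1$, relation $(F_1)$ gives
\begin{equation}\label{face}
\sigma(t)\,c(t)=0 .
\end{equation}
So we need only consider such a point with $\sigma(t)=0$. It differs from
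$s$, so up to exchanging $2$ and $3$ we have $t=t'+e_2$, with $t'\in s+\N^3$
and $t'_1=s_1$. By \eqref{face} at $t'$ and $c(t'+e_1)=0$, relation $(E_3)$
at $t'$ reduces to $\nu_1(t')\,c(t)=0$. But
\[
\nu_1(t')=\sigma(t')+\rho-s_1=\rho-1-s_1>0 ,
\]
and therefore $c(t)=0$.

For $ii)$, if $s+e_1$ lies on a line of type I, or in $(-\N)^3$, then so does
$s$. If $s+e_1$ lies on a line of type II$_j$, then $j\neq1$, because
$s_1+1<1<\rho$. As $\sigma(s)=\sigma(s+e_1)-1$, the point $s$ also lies on a
line of type II$_j$.
\end{proof}

\begin{lemma}\label{origin}
$\dim\Sol(0)\leq3$.
\end{lemma}

\begin{proof}
Let $c\in\Sol(0)$ vanish at $e_1,e_2,e_3$. We show that $c=0$. At $t=0$,
relation $(E_1)$ reads $0=-\rho\,c(0)$. At $t=e_i$, relation $(E_i)$ reads
$c(e_i+e_k)+c(e_i+e_j)=0$, and these three equations force $c(e_i+e_j)=0$.
Any other point of $\N^3$ either equals $(1,1,1)$ or has a coordinate
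$\geq2$. In both cases it can be written as $t+e_i$, with $t\in\N^3$ and
$\nu_j(t)\nu_k(t)\neq0$. The result follows from $(F_i)$ by induction on
$|t|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Lemma \ref{general} covers $s\notin P$, and Lemma \ref{origin} covers $s=0$,
where $\mu=3$. For $s\in P\setminus\{0\}$, argue by induction on the natural
number $-\nu_1(s)-\nu_2(s)-\nu_3(s)$. Choose $i$ with $s_i<0$. Either
$s+e_i\notin P$, or $s+e_i\in P$ and this number has decreased by $2$. In
both cases the theorem holds at $s+e_i$, and Lemma \ref{shift} gives
\[
\dim\Sol(s)\leq\dim\Sol(s+e_i)\leq\mu(s+e_i)\leq\mu(s).\qedhere
\]
\end{proof}

By Proposition \ref{inj}, $\dim\Tri(s)\leq\mu(s)$. It remains to exhibit
$\mu(s)$ independent invariant forms. Below,
$\partial_i=\partial/\partial s_i$.

\section{The multiplicity 2 theorem for $s\in Z_1\cup Z_2$}

\subsection{Points on a line of type II}

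Up to a permutation of the indices, assume
\begin{equation}\label{typeII}
s_1=\rho+p,\qquad\sigma(s)=-q,\qquad p,q\in\N .
\end{equation}
Put $l=p+q$, so that $\nu_1(s)=-l$, and let $v=(2,-1,-1)$ and $w=(2,1,-1)$.

\begin{proposition}\label{indepII}
Neither $\Phi_{s+zv}$ nor $\Phi_{s+zw}$ vanishes identically in $z$. Their
first nonzero Taylor coefficients at $z=0$, denoted by $\mathcal S$ and
$\mathcal Q$ respectively, are linearly independent elements of $\Tri(s)$.
\end{proposition}

\begin{proof}
On the line $s+zv$, the function $\sigma$ is constant and $\nu_1,\nu_2,\nu_3$
are not. So \eqref{coef} is not identically zero for $a=0$, whereas it is
identically zero for $|a|>q$.

On the line $s+zw$, the function $\nu_1$ is constant and
$s_2,\sigma,\nu_2,\nu_3$ are not. So \eqref{coef} is not identically zero for
$a=(0,l+1,0)$, whereas it is identically zero for $a_2+a_3\leq l$.

Thus $\mathcal S$ and $\mathcal Q$ are defined and nonzero, and they are
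invariant by Lemma \ref{leading}. Their $K$-coefficients are supported in
$\{|a|\leq q\}$ and $\{a_2+a_3>l\}$ respectively. These sets are disjoint
since $q\leq l$, and independence follows from Lemma \ref{determined}.
\end{proof}

\subsection{The remaining points}

Let $s\in Z_1\cup Z_2$ lie on no line of type II. Up to a permutation of the
indices it lies on a line of type I$_1$. As it is neither in $(-\N)^3$ nor on
a line of type II$_1$,
\begin{equation}\label{typeI}
s_2=-b_2,\quad s_3=-b_3,\quad s_1\notin-\N,\quad
s_1-\rho\notin\{0,1,\dots,l\},
\end{equation}
where $b_2,b_3\in\N$ and $l=b_2+b_3$.

\begin{proposition}\label{indepI}
The distributions $\partial_2\Phi_s$ and $\partial_3\Phi_s$ are linearly
independent elements of $\Tri(s)$.
\end{proposition}

\begin{proof}
Since $\Phi_s=0$, both are invariant by Lemma \ref{leading}. Let
$b=(0,b_2,b_3)$. For $j=2,3$ and $h\to0$ in $\C^3$, formula \eqref{coef} gives
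\[
\Phi_{s+h}(u^{b+e_j})=\gamma\,h_j+O(|h|^2),\qquad
\gamma=\frac{(-1)^l\,b_2!\,b_3!\,(s_1-\rho-l)_{l+1}}
{\Gamma(s_1)\,\Gamma(s_1+1)} .
\]
By \eqref{typeI}, $\gamma\neq0$. So the matrix
$\big(\partial_i\Phi_s(u^{b+e_j})\big)_{i,j=2,3}$ is a nonzero multiple of
the identity.
\end{proof}

Together with the upper bound, these two propositions prove the following.

\begin{theorem}\label{mult2}
Let $s\in Z_1\cup Z_2$. Then $\dim\Tri(s)=2$. A basis is
$(\mathcal S,\mathcal Q)$ if $s$ satisfies \eqref{typeII}, and
$(\partial_2\Phi_s,\partial_3\Phi_s)$ if $s$ satisfies \eqref{typeI}.
\end{theorem}

\section{The multiplicity 3 theorem for $s\in Z_3$}

By Lemma \ref{Z3}, $s=-b$ with $b\in\N^3$. Put
$\mathcal T_i=\partial_j\partial_k\Phi_s$.

\begin{theorem}\label{mult3}
Let $s\in Z_3$. Then $\dim\Tri(s)=3$, and
$(\mathcal T_1,\mathcal T_2,\mathcal T_3)$ is a basis.
\end{theorem}

\begin{proof}
The three lines $s+\C e_i$ are contained in $Z$, so $\Phi$ vanishes on them.
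Hence
\[
\Phi_{s+h}=h_2h_3\,\mathcal T_1+h_3h_1\,\mathcal T_2+h_1h_2\,\mathcal T_3
+O(|h|^3).
\]
Lemma \ref{leading} with $v=e_j+e_k$ shows that $\mathcal T_i\in\Tri(s)$. By
\eqref{coef},
\[
\Phi_{s+h}(u^{b+e_i})=\gamma\,h_i(h_j+h_k)+O(|h|^3),
\]
where $\gamma=(-1)^{|b|}\,b_1!\,b_2!\,b_3!\,(-\rho-|b|)_{|b|+1}\neq0$. The
matrix $\big(\mathcal T_m(u^{b+e_i})\big)_{m,i}$ therefore has $0$ on the
diagonal and $\gamma$ elsewhere, and its determinant is $2\gamma^3$. So the
three forms are independent, and the upper bound shows that they span
$\Tri(s)$.
\end{proof}

\section{The multiplicity 1 theorem for $s\notin Z$}

The proof of the main theorem of \cite{c2} is now complete. The same
arguments give the results of \cite{c1}.

\begin{theorem}\label{mult1}
Let $s\notin Z$. Then $\Phi_s\neq0$ and $\Tri(s)=\C\,\Phi_s$. In particular,
$Z$ is exactly the zero set of $\Phi$.
\end{theorem}

\begin{proof}
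By the upper bound and Lemma \ref{vanish}, it suffices to show
$\Phi_s\neq0$. Suppose first that $s\notin P$, say $\nu_1(s)\notin-\N$. In
the notation of the proof of Lemma \ref{general} we have $r=0$. Let $m$ be
the first point of the infinite interval. Then $B$ has no root in
$\{0,\dots,m-1\}$ and $A$ has none in $m+\N$, so
\[
\Phi_s(u_1^m)=\frac{B(0)\cdots B(m-1)}
{\Gamma(\nu_1(s))\,\Gamma(\nu_2(s)+m)\,\Gamma(\nu_3(s)+m)}\neq0 .
\]
If $s\in P$, then $s\neq0$, and we choose $i$ with $s_i<0$. By Lemma
\ref{shift} $ii)$, $s+e_i\notin Z$. By \eqref{coef},
$\Phi_s(u^{a+e_i})=s_i\,\sigma(s)\,\Phi_{s+e_i}(u^a)$, and
$s_i\,\sigma(s)\neq0$. The induction used for Theorem \ref{upper} finishes
the proof.
\end{proof}

Theorem \ref{main} is the union of Theorems \ref{mult2}, \ref{mult3} and
\ref{mult1}. Its proof has the following consequence, in which $\mathfrak g$
is the Lie algebra of $G$.

\begin{corollary}
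For any $\bl\in\C^3$, every $(\mathfrak g,K)$-invariant trilinear form on the
$K$-finite vectors of $\pi_{\lambda_1},\pi_{\lambda_2},\pi_{\lambda_3}$
extends to a continuous $G$-invariant form.
\end{corollary}

\begin{proof}
Such a form is a linear form on the polynomial functions on
$S\times S\times S$. The arguments of Section 2 apply to it and embed the
space of these forms in $\Sol(s)$, so this space has dimension at most
$\mu(s)$. It contains the restriction of $\Tri(s)$, which has dimension
$\mu(s)$.
\end{proof}

\section*{Appendix. Meromorphic continuation of $\mathcal K_s$}

The meromorphic continuation of $\mathcal K_s$ to $\C^3$ is proved in
\cite[Section 2]{co}, together with the location of the poles. Only its
existence is used above. For completeness we derive it, by the same
reductions as in \cite{co}, from the classical fact that $r_+^z$ on $\R$ and
$|w|^z$ on $\R^d$ are meromorphic families of distributions in $z\in\C$ (see
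\cite{gs}).

Put $d=n-1$ and $\alpha_i=2s_i-d$. Any three points of $S$ lie in a single
stereographic chart, in which the chordal distance is the Euclidean distance
of $\R^d$ times a positive smooth function. Multiplication by a smooth
function depending holomorphically on $s$ preserves meromorphy. So, after a
partition of unity and the change of variables $\xi=x_2-x_3$, $\eta=x_1-x_3$
in the chart, it is enough to continue
\[
k_\alpha(\xi,\eta)=|\xi|^{\alpha_1}|\eta|^{\alpha_2}|\xi-\eta|^{\alpha_3}
\]
as a distribution on $\R^{2d}$. Let $\Sigma$ be the unit sphere of $\R^{2d}$.
For a test function $\varphi$ and large $\Re\alpha_i$,
\[
\int_{\R^{2d}}k_\alpha\,\varphi=\int_\R\int_\Sigma
r_+^{\alpha_1+\alpha_2+\alpha_3+2d-1}\,k_\alpha(\omega)\,\varphi(r\omega)
\,d\omega\,dr ,
\]
and $\varphi(r\omega)$ is a test function on $\R\times\Sigma$. Thus it
suffices to continue $k_\alpha$ on $\Sigma$.

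The subsets $\{\xi=0\}$, $\{\eta=0\}$ and $\{\xi=\eta\}$ of $\Sigma$ are
pairwise disjoint. Near a point of one of them, the corresponding vector
$w=\xi$, $\eta$ or $\xi-\eta$ is part of a system of local coordinates on
$\Sigma$. Hence, locally on $\Sigma$, $k_\alpha$ is the product of a smooth
function which is entire in $\alpha$ and of at most one factor
$|w|^{\alpha_i}$. It is therefore meromorphic. \hfill$\square$

\end{document}
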